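\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}

\title{The maximin characterisation of the escape rate beyond non-positive curvature, and for commuting non-expansive mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

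\begin{document}
\maketitle

\begin{abstract}
Gaubert and Vigeral showed, under a non-positive curvature condition, that the escape rate of a non-expansive mapping equals its minimal displacement and is realised at every point by a single Martin function. We prove this for the classical metrics of cones and convex domains, with no curvature condition: Hilbert's metric on every finite dimensional bounded convex domain, Thompson's metric on every solid cone in a Banach space, and the Kobayashi distance on every bounded convex domain in a complex Banach space. We also prove a joint version for arbitrary commuting families of non-expansive mappings of a convex set, of a space with a conical bicombing, or of a cone with Thompson's metric. It extends Karlsson's metric fixed point theorem to commuting isometries, and solves a problem of Guti\'errez and Nevanlinna for non-linear maps of convex sets. Applications include a two-sided Collatz-Wielandt formula and a Julia-Wolff lemma with the optimal constant.
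\end{abstract}

\section{Introduction}

Let $T$ be a \emph{non-expansive} self-map of a space $X$ with a possibly non-symmetric distance $\delta$, so that $\delta(Tx,Ty)\leq\delta(x,y)$. Holomorphic maps, order-preserving homogeneous maps of cones, and the Shapley operators of zero-sum games all have this property for a suitable $\delta$. The first invariant of the orbits of $T$ is the \emph{escape rate}
\[
\rho(T)=\lim_{k\to\infty}\frac{\delta(x,T^kx)}{k}\enspace .
\]
Gaubert and Vigeral~\cite{GV} proved that, when $X$ is complete and \emph{metrically star-shaped},
\begin{equation}\label{e-maximin}
\inf_{y\in X}\delta(y,Ty)=\rho(T)=\max_h\,\inf_{x\in X}\big(h(Tx)-h(x)\big)\enspace ,
\end{equation}
where $h$ runs over the Martin functions of $X$, that is, the limits of normalised negative distance functions. Their assumption is that some point is joined to every $y$ by a geodesic $\gamma_y$, in such a way that $\delta(\gamma_y(s),\gamma_z(s))\leq s\delta(y,z)$. This is a condition of non-positive curvature, and it confines the applications to cones in~\cite{GV} to symmetric cones. It can fail for Thompson's metric in dimension three, whatever geodesics are chosen (Example~\ref{ex-half}).

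Our first result shows that the formula survives in these geometries.

\begin{theorem}\label{th-one}
Formula~\eqref{e-maximin} holds, and the maximum is attained, for every non-expansive self-map of a max-convex hemi-metric space, and for every non-expansive self-map of a finite dimensional Hilbert geometry.
\end{theorem}

Our second result provides one Martin function for a whole commuting family. We call a function $\chi$ on a semigroup \emph{additive} if $\chi(gg')=\chi(g)+\chi(g')$, and we write $\rho^-(g)=\lim_k\delta(g^kx,x)/k$, which equals $\rho(g)$ when $\delta$ is a metric.

\begin{theorem}\label{th-two}
Let $G$ be a commutative semigroup of non-expansive self-maps of a stably max-convex hemi-metric space, and let $T\in G$. There exist a Martin function $h$ and an additive function $\chi:G\to\RR$ such that $\chi(T)=\rho(T)$, $-\rho^-\leq\chi\leq\rho$, and
\begin{equation}\label{e-joint}
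h(gx)\geq h(x)+\chi(g)\enspace,\qquad\forall g\in G,\ \forall x\in X\enspace .
\end{equation}
Equality holds in~\eqref{e-joint} whenever $g$ preserves $\delta$.
\end{theorem}

The hypotheses are defined in~\S\ref{sec-maxconvex}. Roughly speaking, a length space is \emph{max-convex} if points can be averaged so that the distance between two averages is at most the larger of the two distances involved, with a gain when these differ. The average need not lie on a geodesic. The word \emph{stably} adds a similar maximum inequality for almost shortest paths. The following spaces are stably max-convex:
\begin{itemize}
\item spaces with a conical bicombing, among which are convex subsets of normed spaces, Busemann spaces and injective spaces;
\item the interior of any closed convex pointed cone in a Banach space, with Thompson's metric or the reverse Funk hemi-metric.
\end{itemize}
Every bounded convex domain in a complex Banach space is max-convex for the Kobayashi distance. Max-convexity involves neither completeness nor local compactness.

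For cones, the model for~\eqref{e-maximin} is the Collatz-Wielandt formula. Its one-sided form, which corresponds to the Funk hemi-metric, was extended to general cones by Akian, Gaubert and Nussbaum~\cite{AGN}. Lemmens, Lins, Nussbaum and Wortel~\cite{LLNW} obtained invariant horoballs for order-preserving homogeneous maps of general cones. For projective automorphisms of a Hilbert geometry, the minimal displacement was computed from the eigenvalues in~\cite{CLT}. Theorem~\ref{th-one} applies to all non-expansive maps and gives the exact rate. For order-preserving homogeneous maps it shows that a single vector certifies both the upper and the lower growth rate, to any precision (Corollary~\ref{cor-cw}).

For holomorphic self-maps of the disc, the second equality in~\eqref{e-maximin} is the lemma of Julia and Wolff. Invariant horospheres in convex domains were constructed by Abate~\cite{Ab}, see also~\cite{AR}. Versions that keep track of the rate are available under Gromov hyperbolicity, together with a condition on asymptotic geodesics~\cite{AFGG}. We obtain the optimal rate in every bounded convex domain, with no assumption on the boundary or the dimension (Corollary~\ref{cor-julia}).

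Theorem~\ref{th-two} may be compared with the description of the spectral radius in a commutative Banach algebra as a maximum over characters. For one map it goes back to~\cite{GV} and, for linear forms, to Kohlberg and Neyman~\cite{KN}. The case of equality for one isometric map is Karlsson's metric fixed point theorem~\cite{Ka2}. An earlier result of Karlsson~\cite{Ka1} needs no convexity, but its function $h$ depends on $x$. Guti\'errez and Nevanlinna~\cite{GN} posed the problem of finding a common subinvariant Martin function for a commuting family acting on a subset of a Banach space, and observed that the methods of~\cite{GV,Ka2} do not seem to extend. They solved it for \emph{affine} maps of a convex set with zero minimal displacement, and for families that are asymptotically regular at a common point. Corollary~\ref{cor-gn} removes the affinity assumption.

The proofs start by replacing an orbit by a nearby sequence whose steps have almost the length $\rho(T)$. We use this sequence as a moving anchor in Halpern's iteration~\cite{Ha}. For several maps we apply the anchor at random times in $\NN^q$. The resulting random point is a variant of Sturm's inductive mean~\cite{St}, and every Lipschitz function of it is concentrated. The idea of deriving fixed points from concentration is due to Gromov and Milman~\cite{GM}. Averaging along orbits to reduce displacement was used, in non-positive curvature, by Bochi and Navas~\cite{BN}. Hilbert geometries require a separate argument, by a topological fixed point theorem in a space of sequences.

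\section{Definitions and preliminary results}

\subsection{Escape rates and Martin functions}

We use the conventions of~\cite{GV}. A \emph{hemi-metric} is a function $\delta:X\times X\to\RR$ satisfying the triangle inequality, and such that $\delta(x,y)=\delta(y,x)=0$ exactly when $x=y$. Then $d(x,y)=\max(\delta(x,y),\delta(y,x))$ is a metric, and a map that is non-expansive for $\delta$ is non-expansive for $d$. We call $f:X\to\RR$ \emph{$1$-Lipschitz} if $f(y)-f(x)\leq\delta(x,y)$ for all $x,y$. This implies $|f(y)-f(x)|\leq d(x,y)$.

Fix a basepoint $o\in X$. A \emph{Martin function} is a pointwise limit of a net of functions
\[
h_p(x)=\delta(o,p)-\delta(x,p)\enspace,\qquad p\in X\enspace.
\]
Martin functions are $1$-Lipschitz, and by Tychonoff's theorem they form a compact set. Those not of the form $h_p$ are \emph{horofunctions}. The \emph{metric functionals} of~\cite{Ka2,GN} are the negatives of the Martin functions.

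If $T$ is non-expansive, the sequences $\delta(x,T^kx)$ and $\delta(T^kx,x)$ are subadditive, and their sum is non-negative. Hence $\rho(T)$ and $\rho^-(T)$ exist and are finite. By the triangle inequality they do not depend on $x$.

\begin{lemma}\label{lem-easy}
For every non-expansive $T$ and every Martin function $h$,
\[
\inf_x\big(h(Tx)-h(x)\big)\leq\rho(T)\leq\inf_y\delta(y,Ty)\enspace.
\]
If $g$ and $u$ are non-expansive and commute, then $\rho(g^n)=n\rho(g)$ for $n\geq0$, and
\[
-\rho^-(g)\leq\rho(ug)-\rho(u)\leq\rho(g)\enspace.
\]
\end{lemma}

\begin{proof}
The first claim follows from $h(T^ky)-h(y)\leq\delta(y,T^ky)\leq k\delta(y,Ty)$. Homogeneity is clear. For the last claim, divide
$-\delta(g^ko,o)\leq\delta(o,u^kg^ko)-\delta(o,u^ko)\leq\delta(o,g^ko)$ by $k$.
\end{proof}

\subsection{Max-convex spaces}\label{sec-maxconvex}

\begin{definition}
A \emph{mean} on $X$ is a family of maps $m_s:X\times X\to X$, $0<s\leq1$, with $m_s(x,x)=x$, having the following property. For every $R>0$ there are constants $K>0$ and $0<c\leq1$ such that, for all $s$ and all points with $d(x,y)\leq R$ and $d(x',y')\leq R$, we have
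\begin{equation}\label{e-m1}
d(x,m_s(x,y))\leq Ks\enspace,
\end{equation}
and, for all real numbers $b\leq a$ with $\delta(x,x')\leq a$ and $\delta(y,y')\leq b$,
\begin{equation}\label{e-m2}
\delta\big(m_s(x,y),m_s(x',y')\big)\leq a-cs(a-b)\enspace.
\end{equation}
\end{definition}

It is enough to check~\eqref{e-m2} when $a-b\leq2R$. Indeed $\delta(x,x')\leq b+2R$, and the right-hand side is non-decreasing in $a$.

We shall use two special cases of~\eqref{e-m2}. Taking $a=b$, with $x=y$ or $x'=y'$, shows that closed $d$-balls are stable under $m_s$. Taking $y=y'$ and $b=0$ gives
\begin{equation}\label{e-contract}
d\big(m_s(x,y),m_s(x',y)\big)\leq(1-cs)\,d(x,x')\qquad\text{if }d(x,y),\,d(x',y)\leq R\enspace.
\end{equation}

\begin{definition}
An \emph{interpolation} assigns to all $x,y\in X$ and $a>\delta(x,y)$ points $\gamma^a_\theta(x,y)$, $0\leq\theta\leq1$, equal to $x$ for $\theta=0$ and to $y$ for $\theta=1$, such that
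\begin{equation}\label{e-i1}
\delta\big(\gamma^a_\theta(x,y),\gamma^a_{\theta'}(x,y)\big)\leq(\theta'-\theta)a\enspace,\qquad\theta\leq\theta'\enspace.
\end{equation}
No continuity is assumed. The interpolation is \emph{stable} if, whenever both points on the left are defined,
\begin{equation}\label{e-i2}
\delta\big(\gamma^a_\theta(x,y),\gamma^a_\theta(x',y')\big)\leq\max\big(\delta(x,x'),\delta(y,y')\big)\enspace.
\end{equation}
The space is \emph{max-convex} if it has a mean and an interpolation, and \emph{stably max-convex} if it has a mean and a stable interpolation.
\end{definition}

\begin{example}\label{ex-conical}
A \emph{conical bicombing}~\cite{DL} is a choice of constant speed geodesics $\sigma_{xy}:[0,1]\to X$ from $x$ to $y$, with $\sigma_{xx}$ constant, such that
\[
\delta(\sigma_{xy}(s),\sigma_{x'y'}(s))\leq(1-s)\delta(x,x')+s\delta(y,y')\enspace.
\]
It is at once a mean, with $K=R$ and $c=1$, and a stable interpolation. Line segments form a conical bicombing on any convex set with a hemi-metric $\delta(x,y)=\nu(y-x)$, where $\nu$ is sublinear.
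\end{example}

Cones and complex domains are treated in Section~\ref{sec-cones}. There the constant $c$ decays exponentially with $R$.

\subsection{Straightening an orbit}

For commuting maps $T_1,\dots,T_q$ and $t\in\NN^q$, we write $T^t=T_1^{t_1}\cdots T_q^{t_q}$. Here $0\in\NN$, the vectors $e_i$ form the canonical basis, and $\mathbf1=e_1+\dots+e_q$.

\begin{lemma}\label{lem-straight}
Let $T_1,\dots,T_q$ be commuting non-expansive maps, and let $L_i>\rho(T_i)$. Assume that $X$ has an interpolation, which is stable if $q\geq2$. Then there exist $D>0$ and points $(z_t)_{t\in\NN^q}$ such that, for all $t$ and $i$,
\begin{equation}\label{e-straight}
d(z_t,T^to)\leq D\enspace,\qquad\delta(z_t,z_{t+e_i})\leq L_i\enspace.
\end{equation}
\end{lemma}

\begin{proof}
Choose $n\geq1$ with $\delta(o,T_i^no)<nL_i$ for all $i$, and put $\Lambda_j=\NN^j\times(n\NN)^{q-j}$. We define $z$ successively on $\Lambda_0,\dots,\Lambda_q$ so that, on $\Lambda_j$,
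\[
\delta(z_t,z_{t+e_i})\leq L_i\quad(i\leq j)\enspace,\qquad\delta(z_t,z_{t+ne_i})<nL_i\quad(i>j)\enspace.
\]
On $\Lambda_0$ take $z_t=T^to$. To pass from $\Lambda_{j-1}$ to $\Lambda_j$, set
\[
z_{t+ke_j}=\gamma^{nL_j}_{k/n}(z_t,z_{t+ne_j})\enspace,\qquad t\in\Lambda_{j-1},\quad0\leq k\leq n\enspace.
\]
The inequality in direction $j$ is~\eqref{e-i1}. Those in the other directions are preserved by~\eqref{e-i2}.

Every $t$ lies between some $t'\in\Lambda_0$ and $t''=t'+n\mathbf1$. Following increasing lattice paths, we see that $\delta(z_{t'},z_t)$ and $\delta(z_t,z_{t''})$ are at most $n\sum_i|L_i|$. Both $z_{t'}=T^{t'}o$ and $z_{t''}=T^{t''}o$ are within $d$-distance $n\sum_id(o,T_io)$ of $T^to$. So $\delta(T^to,z_t)$ and $\delta(z_t,T^to)$ are bounded above independently of $t$.
\end{proof}

\section{The main results and their first consequences}

\subsection{The minimal displacement of one map}

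\begin{proposition}\label{prop-one}
If $X$ is max-convex and $T$ is non-expansive, then $\inf_y\delta(y,Ty)=\rho(T)$.
\end{proposition}

\begin{proof}
Let $L>\rho(T)$. Take $(z_t)_{t\in\NN}$ and $D$ from Lemma~\ref{lem-straight}, and let $K,c$ be the constants of the mean for $R=2D$. For $0<s\leq1$ define
\[
y_0=o\enspace,\qquad y_{t+1}=T\big(m_s(y_t,z_t)\big)\enspace.
\]
Since balls are stable under $m_s$, induction gives $d(y_t,T^to)\leq D$. Thus $d(y_t,z_t)\leq R$ for all $t$, whatever the value of $s$.

Put $a_t=\max(L,\delta(y_t,y_{t+1}))$. Non-expansiveness and~\eqref{e-m2}, with $a=a_t$ and $b=L$, give $a_{t+1}-L\leq(1-cs)(a_t-L)$. Hence $a_t\to L$. By~\eqref{e-m1},
\[
\delta(y_t,Ty_t)\leq\delta(y_t,y_{t+1})+\delta\big(m_s(y_t,z_t),y_t\big)\leq a_t+Ks\enspace.
\]
Let $t\to\infty$, then $s\to0$, and finally $L\to\rho(T)$. The opposite inequality is in Lemma~\ref{lem-easy}.
\end{proof}

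\subsection{Random points of small displacement}

For several maps, the following property takes the place of a common almost minimiser of the displacements.

\begin{definition}
A commutative semigroup $G$ of non-expansive maps has \emph{property (C)} if, for all $T_1,\dots,T_q\in G$ and $\varepsilon>0$, there is a random point $Y$ of $X$, taking finitely many values, such that for every $1$-Lipschitz $f$ and every $i$,
\begin{equation}\label{e-C}
\Var f(Y)\leq\varepsilon^2\enspace,\qquad\EE f(T_iY)-\EE f(Y)\leq\rho(T_i)+\varepsilon\enspace.
\end{equation}
\end{definition}

\begin{proposition}\label{prop-C}
Every commutative semigroup of non-expansive self-maps of a stably max-convex space has property (C).
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem-straight} with $L_i=\rho(T_i)+\varepsilon/3$, and let $K,c$ correspond to $R=2D$. Put $A_i=2D+\delta(o,T_io)$. Choose $s\in(0,1]$, then an integer $N\geq1$, then an integer $\ell\geq1$, such that
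\begin{equation}\label{e-param}
\frac{2K^2s}{c}\leq\varepsilon^2\enspace,\qquad(1-cs)^{N-1}\max_i|A_i-L_i|\leq\frac\varepsilon3\enspace,\qquad\frac{2DN}{\ell}\leq\frac\varepsilon3\enspace.
\end{equation}
Let $\tau=(N+1)\ell\,\mathbf1$. To a chain $\mathbf t=(t_1,\dots,t_N)$ of vectors of $\NN^q$, with $0=t_0\leq t_1\leq\dots\leq t_N\leq\tau$, associate the points
\[
y_0=o\enspace,\qquad y_k=m_s\big(T^{t_k-t_{k-1}}y_{k-1},\,z_{t_k}\big)\enspace,\qquad Y(\mathbf t)=T^{\tau-t_N}y_N\enspace.
\]
As before, $d(y_k,T^{t_k}o)\leq D$ and $d(Y(\mathbf t),T^\tau o)\leq D$. In particular the mean is only applied to pairs at distance at most $R$.

Now let $t_1,\dots,t_N$ be independent, with $t_k$ uniformly distributed in the box $k\ell\,\mathbf1+\{0,\dots,\ell-1\}^q$. They always form a chain. We show that $Y=Y(\mathbf t)$ satisfies~\eqref{e-C}.

\smallskip
\emph{The variance.} Run the same construction with $t_k$ deleted from the chain. Since the maps commute, this amounts to replacing $y_k$ by $T^{t_k-t_{k-1}}y_{k-1}$, which moves it by at most $Ks$. By~\eqref{e-contract}, the final point moves by at most $Ks(1-cs)^{N-k}$. The outcome for the shortened chain does not depend on $t_k$. So changing $t_k$ alone changes $f(Y)$ by at most $\Delta_k=2Ks(1-cs)^{N-k}$. The Efron-Stein inequality~\cite[Th.~3.1]{BLM} bounds the variance of such a function of independent variables by $\frac12\sum_k\Delta_k^2$. Therefore
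\[
\Var f(Y)\leq2K^2s^2\sum_{j\geq0}(1-cs)^{2j}\leq\frac{2K^2s}{c}\leq\varepsilon^2\enspace.
\]

\emph{The displacement.} Fix $i$. The shifted sequence $\mathbf t^+=(t_1+e_i,\dots,t_N+e_i)$ is again a chain. Denote its points by $y_k^+$. We have $\delta(y_1,y_1^+)\leq A_i$. At each step $k\geq2$, both constructions apply the same map $T^{t_k-t_{k-1}}$, and their anchors satisfy $\delta(z_{t_k},z_{t_k+e_i})\leq L_i$. By~\eqref{e-m2}, the positive part of $\delta(y_k,y_k^+)-L_i$ is therefore multiplied by at most $1-cs$ at each step. Since $T_iY(\mathbf t^+)=T^{\tau-t_N}y_N^+$, we obtain
\[
\delta\big(Y(\mathbf t),T_iY(\mathbf t^+)\big)\leq\delta(y_N,y_N^+)\leq L_i+\varepsilon/3\enspace.
\]
The laws of $\mathbf t$ and $\mathbf t^+$ are at total variation distance at most $N/\ell$. The function $f(T_iY(\cdot))$ has oscillation at most $2D$ on the set of all chains. Hence
\[
\EE f(T_iY(\mathbf t))\leq\EE f(T_iY(\mathbf t^+))+\frac{2DN}\ell\leq\EE f(Y(\mathbf t))+L_i+\frac{2\varepsilon}3\enspace.\qedhere
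\]
\end{proof}

\subsection{Construction of the Martin function}

No convexity is needed in this subsection. We first find the additive function, by taking successive directional derivatives of $\rho$, as in a classical proof of the Hahn-Banach theorem.

\begin{lemma}\label{lem-char}
Let $H$ be the monoid generated by commuting non-expansive maps $T_1,\dots,T_q$. There is an additive $\chi:H\to\RR$, with $\chi(T_1)=\rho(T_1)$ and $-\rho^-\leq\chi\leq\rho$, such that for every $\varepsilon>0$ some $w\in H$ satisfies
\begin{equation}\label{e-w}
\rho(wg)\leq\chi(wg)+\varepsilon\enspace,\qquad\forall g\in\{\id,T_1,\dots,T_q\}\enspace.
\end{equation}
\end{lemma}

\begin{proof}
Call $\pi:H\to\RR$ \emph{admissible} if $\pi(g^n)=n\pi(g)$ for $n\geq0$ and $-\rho^-(g)\leq\pi(ug)-\pi(u)\leq\pi(g)$ for all $u,g$. By Lemma~\ref{lem-easy}, $\rho$ is admissible. If $\pi$ is admissible and $S\in H$, the sequence $\pi(S^ng)-n\pi(S)$ is non-increasing and bounded below by $-\rho^-(g)$. Let $\pi^S(g)\leq\pi(g)$ be its limit.

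The function $\pi^S$ is admissible. This follows by passing to the limit in the relations $\pi(S^{kn}g^k)=k\pi(S^ng)$, $\pi(S^{2n}ug)\leq\pi(S^nu)+\pi(S^ng)$ and $\pi(S^nug)\geq\pi(S^nu)-\rho^-(g)$. Moreover, $\pi^S(Sg)=\pi^S(g)+\pi(S)$ for all $g$. Any identity $\pi(S'g)=\pi(g)+\lambda$ that holds for all $g$ is inherited by $\pi^S$.

Put $\pi_0=\rho$, $\pi_j=\pi_{j-1}^{T_j}$ and $\chi=\pi_q$. Then $\chi(\id)=0$ and $\chi(T_jg)=\chi(g)+\pi_{j-1}(T_j)$ for all $j$ and $g$. So $\chi$ is additive, $\chi(T_j)=\pi_{j-1}(T_j)$, and the stated bounds hold. Finally,
\[
\chi(g)=\lim_{n_q\to\infty}\cdots\lim_{n_1\to\infty}\Big(\rho\big(T_1^{n_1}\cdots T_q^{n_q}g\big)-\sum_jn_j\chi(T_j)\Big)\enspace.
\]
Choosing $n_q,\dots,n_1$ large enough, in this order, gives~\eqref{e-w} with $w=T_1^{n_1}\cdots T_q^{n_q}$.
\end{proof}

\begin{proposition}\label{prop-martin}
The conclusion of Theorem~\ref{th-two} holds for every commutative semigroup with property (C), on any hemi-metric space.
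\end{proposition}

\begin{proof}
We may assume $\id\in G$. Let $T_1=T,T_2,\dots,T_q\in G$, and take $H$ and $\chi$ from Lemma~\ref{lem-char}. We claim that, for every finite non-empty $P\subset X$ and every $\eta>0$, there is $p\in X$ with
\begin{equation}\label{e-claim}
\big|\delta(x,T_ip)-\delta(x,p)-\chi(T_i)\big|\leq\eta\enspace,\qquad\forall x\in P,\quad1\leq i\leq q\enspace.
\end{equation}

Put $J=(q+1)|P|$ and $\varepsilon=\eta/(6J)$. Take $w$ satisfying~\eqref{e-w}, and set $g_0=w$ and $g_i=wT_i$. Let $Y$ be given by property (C) for $g_0,\dots,g_q$ and $\varepsilon$. For $x\in P$ and $g\in H$ define
\[
F_x(g)=\EE\,\delta(x,gY)-\chi(g)\enspace.
\]
The function $y\mapsto\delta(x,gy)$ is $1$-Lipschitz, so~\eqref{e-C} and~\eqref{e-w} give
\begin{equation}\label{e-up}
F_x(gg_i)\leq F_x(g)+2\varepsilon\enspace,\qquad0\leq i\leq q\enspace.
\end{equation}
On the other hand $F_x$ is bounded below on $H$, because
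\[
\chi(g)\leq\rho(g)\leq\delta(o,go)\leq\delta(o,x)+\delta(x,gY)+\delta(Y,o)\enspace.
\]
Let $u=g_0g_1\cdots g_q$. By the lower bound, there is $n$ such that
\[
\sum_{x\in P}\big(F_x(u^{n+1})-F_x(u^n)\big)\geq-\varepsilon\enspace.
\]
Each term is at most $2(q+1)\varepsilon$ by~\eqref{e-up}. Hence each term is at least $-\varepsilon-2(q+1)(|P|-1)\varepsilon$. By commutativity and~\eqref{e-up}, we also have $F_x(u^{n+1})\leq F_x(u^ng_i)+2q\varepsilon$ for every $i$. It follows that
\[
-2J\varepsilon\leq F_x(u^ng_i)-F_x(u^n)\leq2\varepsilon\enspace,\qquad x\in P,\quad0\leq i\leq q\enspace,
\]
and so $|F_x(u^ng_i)-F_x(u^ng_0)|\leq4J\varepsilon$.

Each of the $J$ random variables $\delta(x,u^ng_iY)$ has variance at most $\varepsilon^2$. At some value $y$ of $Y$, the sum of their squared deviations from their means is therefore at most $J\varepsilon^2$, and each deviation is at most $J\varepsilon$. The point $p=u^ng_0y$ satisfies $T_ip=u^ng_iy$. This proves~\eqref{e-claim}.

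We now let the finite subset of $G$ and the set $P$ increase, and let $\eta$ tend to $0$. This produces a net of points $p_\alpha$, and of additive functions $\chi_\alpha$ that are eventually defined at each $g\in G$, with values in $[-\rho^-(g),\rho(g)]$. Along a subnet, $h_{p_\alpha}$ converges to a Martin function $h$, and $\chi_\alpha$ converges pointwise to an additive function $\chi$ on $G$, with the same bounds and with $\chi(T)=\rho(T)$. By~\eqref{e-claim},
\[
\lim_\alpha\big(\delta(x,gp_\alpha)-\delta(x,p_\alpha)\big)=\chi(g)\enspace,\qquad\forall g\in G,\ \forall x\in X\enspace.
\]
Applying this at the point $gx$, we get
\[
h(gx)-h(x)=\lim_\alpha\big(\delta(x,p_\alpha)-\delta(gx,p_\alpha)\big)=\chi(g)+\lim_\alpha\big(\delta(x,p_\alpha)-\delta(gx,gp_\alpha)\big)\enspace.
\]
The last limit is non-negative, and it is zero if $g$ preserves $\delta$.
\end{proof}

Theorem~\ref{th-two} is the conjunction of Propositions~\ref{prop-C} and~\ref{prop-martin}. For one map, we obtain the following.

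\begin{corollary}\label{cor-half}
On any hemi-metric space, the first equality in~\eqref{e-maximin} implies the second, with the maximum attained.
\end{corollary}

\begin{proof}
Since $\delta(y,T^ny)\leq n\delta(y,Ty)$, the semigroup of iterates of $T$ has property (C), with $Y$ deterministic. Apply Proposition~\ref{prop-martin} and Lemma~\ref{lem-easy}.
\end{proof}

Together with Proposition~\ref{prop-one}, this proves Theorem~\ref{th-one} for max-convex spaces. The case of Hilbert geometries is proved in~\S\ref{sec-hilbert}.

\subsection{The theorems of Karlsson and of Guti\'errez and Nevanlinna}

\begin{corollary}
Every abelian group of isometries of a metric space with a conical bicombing fixes a Martin function up to additive constants. For any prescribed element $T$ of the group, this function can be chosen so that $h\circ T=h+\rho(T)$.
\end{corollary}

\begin{proof}
This is the case of equality in Theorem~\ref{th-two}, applied to Example~\ref{ex-conical}.
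\end{proof}

\begin{corollary}\label{cor-gn}
Let $X$ be a non-empty convex subset of a Banach space, and let $\mathcal F$ be a commuting family of non-expansive self-maps of $X$ with $\inf_{x\in X}\|x-Tx\|=0$ for every $T\in\mathcal F$. Then some Martin function of $X$ satisfies $h(Tx)\geq h(x)$ for all $T\in\mathcal F$ and $x\in X$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th-two} to the semigroup generated by $\mathcal F$. For $T\in\mathcal F$ we have $\rho^-(T)=\rho(T)=0$, and so $\chi(T)=0$.
\end{proof}

The assumption on the displacements is automatic when $X$ is bounded. It cannot simply be dropped, as the maps $x\mapsto x\pm1$ on $\RR$ show. If, as in~\cite{GN}, the maps are non-expansive on the whole Banach space, the inequality holds there too. Indeed, in the proof of Proposition~\ref{prop-martin} the set $P$ may be taken in the ambient space.

\subsection{A joint Kohlberg-Neyman theorem and Shapley operators}

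\begin{corollary}\label{cor-kn}
Let $X$ be a convex subset of a Banach space, with a hemi-metric $\delta(x,y)=\max_{\varphi\in E}\varphi(y-x)$, where $E$ is a weak-star compact subset of the dual. Let $G$, $T$ and $\chi$ be as in Theorem~\ref{th-two}. For every $x\in X$ there is $\varphi\in E$ such that $\varphi(gx)\geq\varphi(x)+\chi(g)$ for all $g\in G$.
\end{corollary}

\begin{proof}
We use the supergradient argument of~\cite{GV}. Write $h=\lim h_{p_\alpha}$, and choose $\varphi_\alpha\in E$ with $\varphi_\alpha(p_\alpha-x)=\delta(x,p_\alpha)$. Then $h_{p_\alpha}(y)-h_{p_\alpha}(x)\leq\varphi_\alpha(y-x)$ for all $y$. A cluster point $\varphi$ of $(\varphi_\alpha)$ satisfies $\varphi(gx-x)\geq h(gx)-h(x)\geq\chi(g)$.
\end{proof}

For instance, let $X$ be the space of continuous functions on a compact state space, and let $E$ consist of the evaluations. Shapley operators acting on $X$ are non-expansive for this hemi-metric. For a commutative semigroup of such operators and a terminal payoff $x$, we obtain one initial state $\omega$ with $(gx)(\omega)\geq x(\omega)+\chi(g)$ for every composition $g$ of the stage games.

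\subsection{The role of the assumptions}

\begin{example}
An interpolation alone does not imply~\eqref{e-maximin}, as the screw motion of a cylinder in~\cite{GV} shows. A mean alone does not either. On $\RR$ with $\delta(x,y)=\log(1+|x-y|)$, convex combinations form a mean, but the map $x\mapsto x+1$ has escape rate $0$ and constant displacement $\log2$.

Commutativity cannot be replaced by amenability in Theorem~\ref{th-two}. Consider the group generated by $x\mapsto-x$ and $x\mapsto1-x$ on the usual real line. Every additive function on it vanishes, so~\eqref{e-joint} would make $h$ periodic. No Martin function of $\RR$ is periodic.
\end{example}

\section{Denjoy-Wolff type theorems for general cones and convex domains}\label{sec-cones}

\subsection{The Funk and Thompson metrics}

Let $C$ be a closed convex pointed cone with non-empty interior in a Banach space, ordered by $x\leq y$ if $y-x\in C$. For $x,y\in\Int C$ put $M(y/x)=\inf\{\lambda>0\mid y\leq\lambda x\}$. The reverse Funk hemi-metric, Thompson's metric and Hilbert's metric are
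\begin{gather*}
\delta_F(x,y)=\log M(y/x)\enspace,\qquad d_T(x,y)=\max\big(\delta_F(x,y),\delta_F(y,x)\big)\enspace,\\
d_H(x,y)=\delta_F(x,y)+\delta_F(y,x)\enspace.
\end{gather*}
The last one is a metric on the set of rays $[x]$ of $\Int C$, which is the \emph{Hilbert geometry} of $C$. See~\cite{Nu} for background.

\begin{proposition}\label{prop-cone}
The spaces $(\Int C,\delta_F)$ and $(\Int C,d_T)$ are stably max-convex.
\end{proposition}

\begin{proof}
In both cases $d=d_T$. Let $m=m_s(x,y)=(1-s)x+sy$, where $d_T(x,y)\leq R$. Then $e^{-sR}x\leq m\leq(1+se^R)x$, which gives~\eqref{e-m1} with $K=e^R$. Also $y\geq e^{-R}m$. If $x'\leq e^ax$ and $y'\leq e^by$, with $0\leq a-b\leq2R$, then
\[
m_s(x',y')\leq e^a\big(m-s(1-e^{b-a})y\big)\leq e^a\big(1-se^{-3R}(a-b)\big)m\enspace,
\]
where we used $1-e^{-r}\geq re^{-r}$. This is~\eqref{e-m2} for $\delta_F$, with $c=e^{-3R}$. Applying it in both directions gives~\eqref{e-m2} for $d_T$.

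For $\delta_F$, take $\gamma^a_\theta(x,y)=e^{\theta a}x$ for $\theta<1$, and $\gamma_1^a(x,y)=y$. Both~\eqref{e-i1} and~\eqref{e-i2} are immediate. For $d_T$, take
\[
\gamma^a_\theta(x,y)=\frac{\sinh((1-\theta)a)\,x+\sinh(\theta a)\,y}{\sinh a}
=e^{\theta a}\,\frac{y-e^{-a}x}{2\sinh a}+e^{-\theta a}\,\frac{e^ax-y}{2\sinh a}\enspace.
\]
The two vectors in the last expression lie in $C$, which gives~\eqref{e-i1}. The first expression is a non-negative combination of $x$ and $y$ whose coefficients depend only on $a$ and $\theta$, which gives~\eqref{e-i2}.
\end{proof}

Nussbaum and Walsh~\cite{NW} showed that the standard geodesics of Thompson's metric need not satisfy Busemann's inequality. The next example shows that no other choice can repair this in general.

\begin{example}\label{ex-half}
Let $C=\{x\in\RR^3\mid(x_1^2+x_2^2)^{1/2}\leq x_3,\ x_2\geq0\}$ be the cone over a half-disc. We claim that $(\Int C,d_T)$ is not metrically star-shaped with respect to any centre $o$.

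Write $o=p+q$, with $p$ in the relative interior of the flat face and $q$ on an extreme ray of the curved part. The ray of $p$ can be chosen freely. Put $\xi(a)=e^ap+e^{-a}q$ for $a>0$, so that $d_T(o,\xi(a))=a$. A metric midpoint $m$ of $o$ and $\xi(2a)$ satisfies $e^{-a}\xi(2a)\leq m\leq e^ao$. The two bounds differ by a multiple of the extreme vector $q$, so $m=e^ap+\beta q$ for some $\beta$. The inequalities $e^{-a}o\leq m\leq e^a\xi(2a)$ then force $\beta=e^{-a}$. Thus $\xi(a)$ is the only midpoint.

Take a second such decomposition $o=p'+q'$, with its curve $\xi'$, and let $\psi(a)=d_T(\xi(a),\xi'(a))>0$. Star-shapedness would imply $\psi(2a)\geq2\psi(a)$. But $\lambda^{-1}p\leq p'\leq\lambda p$ for some $\lambda\geq1$, and $\xi(a)=(2\sinh a)\,p+e^{-a}o$. Hence $\psi\leq\log\lambda$, a contradiction.
\end{example}

\subsection{Hilbert geometries}\label{sec-hilbert}

Convex combinations in a section of the cone need not satisfy~\eqref{e-m2} for $d_H$. However, the sequences with steps at most $L$ form a convex set once they are suitably lifted to the cone. In this subsection $C\subset\RR^n$, and $T$ is a non-expansive self-map of its Hilbert geometry.

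\begin{lemma}\label{lem-fan}
Suppose that there are two-sided sequences of rays $(x_t)_{t\in\ZZ}$ and $(z_t)_{t\in\ZZ}$ with $Tx_t=x_{t+1}$, $d_H(z_t,x_t)\leq D$ and $d_H(z_t,z_{t+1})\leq L$ for all $t$. Then $d_H(y,Ty)\leq L$ for some $y$.
\end{lemma}

\begin{proof}
Fix a linear form $\varphi$ that is positive on $C\setminus\{0\}$. Let $\mathcal K$ be the set of $u\in(\Int C)^\ZZ$ such that
\[
\varphi(u_0)=1\enspace,\qquad u_t\leq u_{t+1}\leq e^Lu_t\enspace,\qquad d_H([u_t],x_t)\leq D\qquad(t\in\ZZ)\enspace.
\]
If $\hat x_t$ represents $x_t$, the last condition says that $\lambda\hat x_t\leq u_t\leq\lambda e^D\hat x_t$ for some $\lambda>0$. Hence $\mathcal K$ is convex. It is compact in the product topology, since closed Hilbert balls are compact and $e^{-|t|L}\leq\varphi(u_t)\leq e^{|t|L}$.

A sequence of rays has a representative in $\mathcal K$ if and only if it stays within $D$ of $(x_t)$ and has steps at most $L$. To construct the representative, normalise the term of index $0$ and choose the others successively in both directions. In particular $\mathcal K$ is non-empty. Since $T$ is non-expansive and $Tx_t=x_{t+1}$, the set
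\[
\Gamma(u)=\{v\in\mathcal K\mid[v_{t+1}]=T[u_t]\text{ for all }t\}
\]
is also non-empty for every $u\in\mathcal K$. It is convex, and $\Gamma$ has closed graph. By the Kakutani-Fan theorem~\cite{Fan}, a correspondence with these properties on a compact convex subset of a Hausdorff locally convex space has a fixed point. If $u\in\Gamma(u)$, then $y=[u_0]$ satisfies $d_H(y,Ty)=d_H([u_0],[u_1])\leq L$.
\end{proof}

A general map has no two-sided orbit. We create one by rescaling along a forward orbit, using the compactness principle of Benz\'ecri~\cite{Be}.

\begin{proof}[End of the proof of Theorem~\ref{th-one}]
Let $L>\rho(T)$ and $x_t=T^to$. Line segments are geodesics for $d_H$, so Lemma~\ref{lem-straight} gives $D$ and $(z_t)_{t\in\NN}$ satisfying~\eqref{e-straight}.

Let $\hat x_j$ represent $x_j$, and let $B$ be the Euclidean unit ball. The order interval $[-\hat x_j,\hat x_j]$ is a symmetric convex body. By John's theorem there is an invertible linear map $A_j$ with $B\subset A_j[-\hat x_j,\hat x_j]\subset\sqrt nB$. Put $C_j=A_jC$, $b_j=A_j\hat x_j$ and $S_j=A_jTA_j^{-1}$. Let $d_j$ be Hilbert's metric for $C_j$, for which $S_j$ is non-expansive.

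All limits below are taken along a free ultrafilter on $\NN$, and ``almost all'' refers to this ultrafilter. Let $b=\lim b_j$ and $C_\infty=\{u\mid\lim\operatorname{dist}(u,C_j)=0\}$. This is a closed convex cone containing $b+B$. If $u_j\to u\in\Int C_\infty$, then $u_j\in\Int C_j$ for almost all $j$, as one sees by approximating the vertices of a simplex around $u$. If $u_j\to u\notin C_\infty$, then $u_j\notin C_j$ for almost all $j$. We draw three consequences.
\begin{itemize}
\item[(a)] The cone $C_\infty$ is pointed. If $\pm v\in C_\infty$, then for each $\lambda>0$ we have $b\pm\lambda v\in\Int C_\infty$. So $b_j\pm\lambda v\in C_j$ for almost all $j$, and $\lambda v\in\sqrt nB$. Thus $v=0$.
\item[(b)] Let $d_\infty$ be Hilbert's metric for $C_\infty$. If $u_j\to u$ and $v_j\to v$, with $u,v\in\Int C_\infty$, then $d_j(u_j,v_j)\to d_\infty(u,v)$. Indeed, $\lambda u-v$ is interior to $C_\infty$ for $\lambda>M(v/u)$ and lies outside $C_\infty$ for $\lambda<M(v/u)$.
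\item[(c)] A sequence of rays at bounded $d_j$-distance from $[b_j]$ converges to a ray of $\Int C_\infty$. Indeed, it has representatives with $b_j\leq u_j\leq\lambda b_j$ in the order of $C_j$, for a fixed $\lambda$. These are bounded, and their limit lies in $b+C_\infty$.
\end{itemize}

Since $d_j([b_j],S_j[b_j])\leq d_H(o,To)$, properties (b) and (c) show that $Sy=\lim S_jy$ defines a non-expansive self-map of the Hilbert geometry of $C_\infty$. They also show that $S_jy_j\to Sy$ whenever $y_j$ converges to an interior ray $y$. For $t\in\ZZ$ we have $d_H(x_j,x_{j+t})\leq|t|\,d_H(o,To)$ as soon as $j+t\geq0$. So the rays $\lim A_jx_{j+t}$ and $\lim A_jz_{j+t}$ are interior, and they satisfy the hypotheses of Lemma~\ref{lem-fan} for $S$. We obtain $y$ with
\[
\lim d_H\big(A_j^{-1}y,TA_j^{-1}y\big)=d_\infty(y,Sy)\leq L\enspace.
\]
As $L>\rho(T)$ is arbitrary, the first equality in~\eqref{e-maximin} holds. Corollary~\ref{cor-half} gives the second.
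\end{proof}

\subsection{A two-sided Collatz-Wielandt theorem}

We return to cones in Banach spaces. An order-preserving self-map $T$ of $\Int C$ that is positively homogeneous of degree one is non-expansive for $\delta_F$, $d_T$ and $d_H$. Its upper and lower growth rates are
\[
r^+(T)=\lim_kM(T^kx/x)^{1/k}\enspace,\qquad r^-(T)=\lim_kM(x/T^kx)^{-1/k}\enspace.
\]
Its escape rate in Hilbert's metric is $\log(r^+(T)/r^-(T))$.

\begin{corollary}\label{cor-cw}
Let $T$ be an order-preserving and positively homogeneous self-map of $\Int C$. For all $\lambda<r^-(T)$ and $\mu>r^+(T)$ there is $y\in\Int C$ with
\[
\lambda y\leq Ty\leq\mu y\enspace.
\]
Moreover, in any dimension, formula~\eqref{e-maximin} holds for $T$ in Hilbert's metric, and the conclusion of Theorem~\ref{th-two} holds in Hilbert's metric for every commutative semigroup of such maps.
\end{corollary}

\begin{proof}
The map $\tilde T=(r^+(T)r^-(T))^{-1/2}\,T$ has escape rate $\frac12\log(r^+(T)/r^-(T))$ in Thompson's metric. Propositions~\ref{prop-cone} and~\ref{prop-one}, applied to $\tilde T$, give $y$. This implies the first equality in~\eqref{e-maximin} for $d_H$, and Corollary~\ref{cor-half} gives the second.

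If $T_1,\dots,T_q$ commute, so do $\tilde T_1,\dots,\tilde T_q$, and they induce the same maps on rays. If $f$ is $1$-Lipschitz for $d_H$, then $x\mapsto f([x])/2$ is $1$-Lipschitz for $d_T$. Proposition~\ref{prop-C}, applied to the $\tilde T_i$, therefore yields property (C) in Hilbert's metric. We conclude by Proposition~\ref{prop-martin}.
\end{proof}

In particular, $T$ has approximate eigenvectors, in the sense that $\inf_yd_H(y,Ty)=0$, if and only if $r^+(T)=r^-(T)$.

\subsection{The Julia-Wolff lemma in convex domains}

Let $\Omega$ be a bounded convex domain in a complex Banach space, and let $k_\Omega$ be its Kobayashi distance. Holomorphic maps do not increase Kobayashi distances. We use the following consequence of convexity~\cite{Le,DTV}: whenever $a>k_\Omega(x,y)$, there is a holomorphic map $\phi$ from the unit disc to $\Omega$ with $\phi(0)=x$ and $\phi(\tanh a)=y$.

\begin{proposition}\label{prop-kob}
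The space $(\Omega,k_\Omega)$ is max-convex.
\end{proposition}

\begin{proof}
With $\phi$ as above, $\gamma^a_\theta(x,y)=\phi(\tanh\theta a)$ is an interpolation. Let $m_s(x,y)=(1-s)x+sy$. Taking a convex combination of two discs gives the standard inequality
\begin{equation}\label{e-kmax}
k_\Omega\big(m_s(x,y),m_s(x',y')\big)\leq\max\big(k_\Omega(x,x'),k_\Omega(y,y')\big)\enspace.
\end{equation}
To improve it, we introduce the local norms
\[
|v|_x=\sup_l\frac{|l(x+v)-l(x)|}{\re l(x)}\enspace,
\]
where $l$ runs over the continuous complex affine functions with positive real part on $\Omega$. By the Hahn-Banach theorem, $x+\zeta v\in\Omega$ whenever $|\zeta|\,|v|_x<1$. Hence
\begin{equation}\label{e-h1}
|v|_x\leq\tfrac12\implies x+v\in\Omega\ \text{ and }\ k_\Omega(x,x+v)\leq2|v|_x\enspace.
\end{equation}
Each $l$ maps $\Omega$ into the right half-plane, where two points $\zeta,\zeta'$ at Kobayashi distance at most $r$ satisfy $|\zeta'-\zeta|\leq(e^{2r}-1)\re\zeta$ and $\re\zeta'\geq e^{-2r}\re\zeta$. Hence
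\begin{equation}\label{e-h2}
k_\Omega(x,y)\leq r\implies|y-x|_x\leq e^{2r}-1\ \text{ and }\ |\cdot|_y\leq e^{2r}|\cdot|_x\enspace.
\end{equation}

Assume that $k_\Omega(x,y)\leq R$ and $k_\Omega(x',y')\leq R$. If $se^{2R}\leq1/2$, these estimates give $k_\Omega(x,m_s(x,y))\leq2e^{2R}s$. Otherwise this distance is at most $R\leq2Re^{2R}s$, by~\eqref{e-kmax}. This proves~\eqref{e-m1}.

We prove~\eqref{e-m2} with $c=e^{-2R}/(16(1+R))$, for $0\leq a-b\leq2R$. By adding the same small number to $a$ and $b$, we may assume that $k_\Omega(x,x')<a$. Put $\eta=cs(a-b)$, so that $\eta\leq1/8$ and $\eta\leq(a-b)/2$. The interpolation gives a point $x''$ with $k_\Omega(x,x'')\leq a-\eta$ and $k_\Omega(x'',x')\leq\eta$. We compensate for moving $x'$ to $x''$ by moving $y'$ to
\[
y''=y'+v\enspace,\qquad v=\frac{1-s}{s}\,(x'-x'')\enspace,
\]
so that $m_s(x'',y'')=m_s(x',y')$. By~\eqref{e-h2},
\[
|v|_{y'}\leq\frac{e^{2R}(e^{2\eta}-1)}{s}\leq\frac{4e^{2R}\eta}{s}=\frac{a-b}{4(1+R)}\leq\frac12\enspace.
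\]
By~\eqref{e-h1}, $y''\in\Omega$ and $k_\Omega(y,y'')\leq b+(a-b)/2\leq a-\eta$. Applying~\eqref{e-kmax} to $(x,y)$ and $(x'',y'')$ gives~\eqref{e-m2}.
\end{proof}

To a Martin function $h=\lim h_{p_\alpha}$ of $\Omega$ we associate the horoballs
\[
E_h(r)=\Big\{x\in\Omega\ \Big|\ \lim_\alpha\big(k_\Omega(x,p_\alpha)-k_\Omega(o,p_\alpha)\big)<\tfrac12\log r\Big\}\enspace,\qquad r>0\enspace.
\]

\begin{corollary}\label{cor-julia}
Let $T$ be a holomorphic self-map of a bounded convex domain $\Omega$ in a complex Banach space. Then $\inf_yk_\Omega(y,Ty)=\rho(T)$, and there is a Martin function $h$ such that
\[
T\big(E_h(r)\big)\subset E_h\big(e^{-2\rho(T)}r\big)\enspace,\qquad\forall r>0\enspace.
\]
No Martin function satisfies these inclusions with a smaller factor. If $T$ has no fixed point, then $h$ is a horofunction.
\end{corollary}

\begin{proof}
The inclusions with factor $e^{-2\lambda}$ are equivalent to $h\circ T\geq h+\lambda$. So all but the last claim follow from Theorem~\ref{th-one} and Proposition~\ref{prop-kob}. If $h=h_p$, the inequality at $p$ reads $k_\Omega(Tp,p)\leq-\rho(T)\leq0$, and $p$ is fixed.
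\end{proof}

For a fixed point free self-map of the disc, $e^{-2\rho(T)}$ is the angular derivative at the Denjoy-Wolff point.

\begin{remark}
Our arguments leave three cases undecided. The first is Theorem~\ref{th-one} for infinite dimensional Hilbert geometries, beyond the maps of Corollary~\ref{cor-cw}. The second is Theorem~\ref{th-two} for the Kobayashi distance, and for general non-expansive maps of Hilbert geometries. The third is Theorem~\ref{th-two} for spaces that are only star-shaped about one centre, as in~\cite{GV}.
\end{remark}

\end{document}
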